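\documentclass{amsart}

\usepackage{geometry, amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\e}{\mathbf{e}_1}
\newcommand{\m}{\mathfrak{m}_{s,p}}
\newcommand{\h}{\mathfrak{h}_{s,p}}

\title[A short proof of the fractional Morrey inequality]{A short proof of the fractional Morrey inequality\\ with the sharp decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brasco, Prinari and Sk proved that the sharp constant in the fractional Morrey inequality on $\R^N$ is comparable to $(s\,p-N)^{p-1}/(1-s)$. We give a short self-contained proof. The lower bound comes from the triangle inequality, which yields first Hardy's inequality and then Morrey's. No capacity, symmetrization or Poincar\'e inequality is used. The same computation gives their bound in terms of the punctured ball, the existence of extremals and the limit $p\nearrow\infty$. It also determines the leading coefficient as $s\searrow N/p$, which they left open.
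\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Foreword}
Throughout the paper, $N\ge 1$ is an integer, and $0<s<1$ and $1<p<\infty$ satisfy $s\,p>N$. We put
\[
\alpha=\frac{s\,p-N}{p},\qquad \beta=\frac{s\,p-N}{p-1},\qquad \mbox{ so that }\quad 0<\alpha<\beta<1.
\]
For a continuous function $u$ on an open set $\Omega\subseteq\R^N$, we consider the seminorms
\[
[u]_{W^{s,p}(\Omega)}=\left(\iint_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{N+s\,p}}\,dx\,dy\right)^\frac1p,\qquad
[u]_{C^{0,\alpha}(\Omega)}=\sup_{x,y\in\Omega,\,x\ne y}\frac{|u(x)-u(y)|}{|x-y|^\alpha}.
\]
The {\it fractional Morrey inequality} states that the constant
\[
\m=\inf_{\varphi\in C^\infty_0(\R^N)}\Big\{[\varphi]^p_{W^{s,p}(\R^N)}\,:\,[\varphi]_{C^{0,\alpha}(\R^N)}=1\Big\}
\]
is positive. The inequality is false for $s\,p=N$, and one may ask how fast $\m$ tends to $0$ at this threshold. The central result of Brasco, Prinari and Sk \cite{BPS} is a quantitative Morrey inequality which answers this question. Our aim is to give a simpler proof of it.

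\subsection{Main results}
Let $B_1$ be the unit ball, $\omega_N$ its volume and $\e=(1,0,\dots,0)$. We define
\begin{equation}
\label{defh}
\h=2\int_{B_1}\frac{(1-|w|^\alpha)^p}{|\e-w|^{N+s\,p}}\,dw.
\end{equation}
By \cite[Theorem 1.1]{FS}, this is the best constant in the fractional Hardy inequality on $\R^N\setminus\{0\}$, denoted by $\h(\R^N\setminus\{0\})$ in \cite{BPS}. Our proofs use only the formula \eqref{defh}.

\begin{theorem}
\label{thm:main}
Let $N\ge1$, $0<s<1$ and $1<p<\infty$ satisfy $s\,p>N$. Then
\begin{equation}
\label{morreyhardy}
\m\ge \frac{\h}{2}\int_{\R^N}\frac{dz}{\big(|z|^s+|z-\e|^s\big)^p}\ge \frac{N\,\omega_N}{2\cdot 3^p}\,\frac{\h}{s\,p-N}.
\end{equation}
Moreover, there are constants $c,C>0$, depending only on $N$ and $p$, such that
\begin{equation}
\label{twosided}
c\,\frac{(s\,p-N)^{p-1}}{1-s}\le \m\le C\,\frac{(s\,p-N)^{p-1}}{1-s}.
\end{equation}
\end{theorem}

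This contains \cite[Corollary 8.1 and Proposition 8.2]{BPS}. In \cite[Theorem 4.2]{BPS}, Morrey's inequality is first formulated by means of the Poincar\'e constant of the punctured ball. We do not need this formulation to prove Theorem \ref{thm:main}, but we recover it in Theorem \ref{thm:ball}, together with the lower bound on that constant.

We then draw some consequences of the method. We obtain the existence of extremals (Theorem \ref{thm:existence}) and the limit $(\m)^{1/p}\to1$ as $p\nearrow\infty$ (Proposition \ref{prop:infty}), both known from \cite{BPS}. In Theorem \ref{thm:limit} we prove that
\[
\lim_{s\searrow\frac Np}\frac{\m}{(s\,p-N)^{p-1}}=\frac{2\,N\,\omega_N}{\big(2\,(p-1)\big)^{p-1}}\int_{B_1}\frac{\big|\log|w|\big|^p}{|\e-w|^{2\,N}}\,dw,
\]
which answers the first question of \cite[Section 1.4]{BPS}. We do not revisit the results of \cite{BPS} on the attainment of H\"older seminorms, on uniqueness and regularity of extremals, or on the exact limit as $s\nearrow1$.

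\subsection{A note on earlier proofs}
The usual proof of Morrey's inequality compares averages over dyadic balls, following Campanato and Meyers: see \cite[Theorem 8.2]{DNPV}, \cite[Corollary 2.7]{BGCV} and \cite[Section 2.2]{Tav}. As observed in \cite{BPS}, it gives a lower bound of order $(s\,p-N)^p$ only. For $N=1$ and $p=2$, Bianchi and Brasco \cite[Theorem 3.6]{BB} found the correct order with the Fourier transform.

To our knowledge, the only earlier proof of \eqref{twosided} for all $N$ and $p$ is the one in \cite{BPS}. It compares $\m$ with a Poincar\'e constant, the latter with the capacity of a point, and the capacity with $\h$. These steps require the fractional Poincar\'e--Wirtinger inequality with the factor $(1-s)$, the fractional P\'olya--Szeg\H{o} principle, a density theorem on the punctured space and the Hardy inequality of Frank and Seiringer \cite{FS}.

We go from $\h$ to $\m$ directly. As in Morrey's classical argument and in \cite[Lemma 4.1]{BPS}, we start from
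\[
|\varphi(x)-\varphi(y)|\le|\varphi(z)-\varphi(x)|+|\varphi(z)-\varphi(y)|.
\]
The difference is that we integrate in $z$ over the {\it whole space}, against a weight which decays like $|z|^{-s\,p}$. Hardy's inequality controls the two terms on the right. The mass of the weight is of order $1/(s\,p-N)$, which is exactly the factor needed to pass from the power $p$ to the power $p-1$.

Several ingredients are not new. The principle that Hardy--type inequalities lead to Sobolev and Morrey embeddings is a theme of Mironescu's paper \cite{Mir}. Proposition \ref{prop:hardy} is due to Frank and Seiringer; we prove it by adapting the classical argument by dilations and Minkowski's inequality (see \cite[Chapter IX]{HLP}). For radial functions, formula \eqref{polar} below is well known: the same use of polar coordinates occurs in \cite{FS} and \cite[Appendix A]{BPS}, and for $s\,p=N$ in \cite{LW, PR}. The trial function for the upper bound is that of \cite{BB, BPS}, and we only shorten the estimate of its energy.

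\subsection{Plan of the paper}
In Section \ref{sec:2} we write the seminorm in polar coordinates and deduce Hardy's inequality. Section \ref{sec:3} completes the proof of Theorem \ref{thm:main}. The rest consists of complements: the punctured ball in Section \ref{sec:4}, extremals in Section \ref{sec:5} and the two limits in Section \ref{sec:6}. No proof relies on a result from the bibliography.

\section{Preliminaries}
\label{sec:2}

\subsection{Notation}
We write $B_R(x)$ for the open ball with center $x$ and radius $R$, and we set $B_R=B_R(0)$ and $B_\infty=\R^N$. The sphere $\Sp$ carries its surface measure, which is the counting measure if $N=1$. The letters $c,C$ denote positive constants depending only on $N$ and $p$. We will often use that
\begin{equation}
\label{elem}
\tau\,(1-t)\le 1-t^\tau\le\tau\,|\log t|,\qquad\mbox{ for } t,\tau\in(0,1).
\end{equation}
We define a measure $\nu$ on $(0,1)$ by
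\[
d\nu(t)=2\,t^{N-1}\,\Phi(t)\,dt,\qquad\mbox{ where }\quad \Phi(t)=\int_{\Sp}\frac{d\sigma}{|\e-t\,\sigma|^{N+s\,p}}.
\]
Thus, for every Borel function $f\ge0$,
\begin{equation}
\label{nu}
\int_0^1 f\,d\nu=2\int_{B_1}\frac{f(|w|)}{|\e-w|^{N+s\,p}}\,dw,\qquad\mbox{ and in particular }\quad \h=\int_0^1(1-t^\alpha)^p\,d\nu.
\end{equation}

\subsection{Some technical facts}
The first lemma reduces our estimates to functions of one variable.

\begin{lemma}
\label{lm:polar}
Let $0<R\le\infty$ and let $u$ be continuous on $B_R$. For $0<r<R$ and $0<t<1$, set
\[
U(r)=\left(\int_{\Sp}|u(r\,\omega)|^p\,d\omega\right)^\frac1p,\qquad E_R(t)=\int_0^R|U(r)-U(t\,r)|^p\,r^{N-1-s\,p}\,dr.
\]
Then
\begin{equation}
\label{polar}
[u]^p_{W^{s,p}(B_R)}\ge\int_0^1E_R(t)\,d\nu(t),
\end{equation}
with equality if $u$ is radial and non-negative.
\end{lemma}
\begin{proof}
By symmetry, the double integral over $B_R\times B_R$ is twice the integral over the part where $|y|<|x|$. There we write $x=r\,\omega$ and $y=t\,r\,\sigma$, and obtain
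\[
[u]^p_{W^{s,p}(B_R)}=2\int_0^1t^{N-1}\int_0^R r^{N-1-s\,p}\left(\iint_{\Sp\times\Sp}\frac{|u(r\,\omega)-u(t\,r\,\sigma)|^p}{|\omega-t\,\sigma|^{N+s\,p}}\,d\omega\,d\sigma\right)dr\,dt.
\]
The kernel $|\omega-t\,\sigma|^{-N-s\,p}$ depends only on $t$ and $\langle\omega,\sigma\rangle$, so its integral in either $\omega$ or $\sigma$ equals $\Phi(t)$. In the space $L^p(\Sp\times\Sp)$ weighted by this kernel, the functions $u(r\,\omega)$ and $u(t\,r\,\sigma)$ therefore have norms $\Phi(t)^{1/p}\,U(r)$ and $\Phi(t)^{1/p}\,U(t\,r)$. By the triangle inequality, the term in parentheses is at least $\Phi(t)\,|U(r)-U(t\,r)|^p$. If $u$ is radial and non-negative, the two functions are non-negative constants and equality holds.
\end{proof}

The second lemma accounts for the factor $1/(1-s)$.

\begin{lemma}
\label{lm:moments}
We have
\[
\int_0^1(1-t)^p\,d\nu\ge\frac{c}{1-s}\qquad\mbox{ and }\qquad\int_0^1|\log t|^p\,\big(1+|\log t|\big)\,d\nu\le\frac{C}{1-s}.
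\]
\end{lemma}
\begin{proof}
We use \eqref{nu}. Consider the points $w=\e-\varrho\,\omega$, with $0<\varrho<1/2$ and $\omega\in\Sp$ such that $\langle\omega,\e\rangle\ge1/2$. They satisfy $|w|^2\le1-\varrho+\varrho^2\le 1-\varrho/2$, hence $1-|w|\ge\varrho/4$. Integrating over these points only, we get
\[
\int_0^1(1-t)^p\,d\nu\ge c\int_0^\frac12\varrho^{p\,(1-s)-1}\,d\varrho\ge\frac{c\,2^{-p}}{p\,(1-s)}.
\]
In the second integral, the contribution of $B_{1/2}$ is at most $C$, since there $|\e-w|^{-N-s\,p}\le2^{N+p}$ and powers of $|\log|w||$ are integrable. On $B_1\setminus B_{1/2}$ we have $|\log|w||\le1$ and $|\log|w||\le2\,(1-|w|)\le2\,|\e-w|$. This part contributes at most
\[
C\int_0^2\varrho^{p\,(1-s)-1}\,d\varrho\le\frac{C\,2^p}{p\,(1-s)}.\qedhere
\]
\end{proof}

The third lemma allows us to test $\m$ with any continuous function.

\begin{lemma}
\label{lm:test}
For every continuous $u:\R^N\to\R$ with $[u]_{W^{s,p}(\R^N)}<+\infty$, we have
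\[
\m\,|u(x)-u(y)|^p\le|x-y|^{s\,p-N}\,[u]^p_{W^{s,p}(\R^N)},\qquad\mbox{ for every } x,y\in\R^N.
\]
\end{lemma}
\begin{proof}
Fix $x$ and $y$. Truncating $u$ at the levels $u(x)$ and $u(y)$ does not increase its seminorm, so we may assume that $u$ is bounded. Take standard mollifiers $\rho_n$ and $\eta\in C^\infty_0(\R^N)$ with $0\le\eta\le1$ and $\eta(0)=1$. The functions $\varphi_n=\eta(\cdot/n)\,(u*\rho_n)$ belong to $C^\infty_0(\R^N)$ and converge pointwise to $u$. By Minkowski's inequality and scaling,
\[
[\varphi_n]_{W^{s,p}(\R^N)}\le[u]_{W^{s,p}(\R^N)}+n^{-\alpha}\,\|u\|_{L^\infty(\R^N)}\,[\eta]_{W^{s,p}(\R^N)}.
\]
The claim holds for $\varphi_n$ by definition of $\m$, and we let $n\to\infty$.
\end{proof}

\subsection{Hardy's inequality}

\begin{proposition}
\label{prop:hardy}
If $u:\R^N\to\R$ is bounded and Lipschitz, then for every $x\in\R^N$
\[
\h\int_{\R^N}\frac{|u(z)-u(x)|^p}{|z-x|^{s\,p}}\,dz\le[u]^p_{W^{s,p}(\R^N)}.
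\]
\end{proposition}
\begin{proof}
We may assume that $x=0$ and $u(0)=0$. Let $U$ be as in Lemma \ref{lm:polar} and let $\|\cdot\|$ be the norm of $L^p((0,\infty);r^{N-1-s\,p}\,dr)$. The integral in the statement is $\|U\|^p$. It is finite, since $|u(z)|$ is bounded by a multiple of $\min\{|z|,1\}$ and $N<s\,p<p$. A change of variable gives $\|U(t\,\cdot)\|=t^\alpha\,\|U\|$, so that by the triangle inequality
\[
E_\infty(t)=\|U-U(t\,\cdot)\|^p\ge(1-t^\alpha)^p\,\|U\|^p.
\]
We integrate with respect to $\nu$ and use \eqref{polar} and \eqref{nu}.
\end{proof}

\section{Morrey's inequality with the sharp decay rate}
\label{sec:3}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1: lower bound}. Let $\varphi\in C^\infty_0(\R^N)$ and $x\ne y$. For $z\notin\{x,y\}$ we have
\[
\frac{|\varphi(x)-\varphi(y)|}{|z-x|^s+|z-y|^s}\le\frac{|\varphi(z)-\varphi(x)|+|\varphi(z)-\varphi(y)|}{|z-x|^s+|z-y|^s}\le\max\left\{\frac{|\varphi(z)-\varphi(x)|}{|z-x|^s},\frac{|\varphi(z)-\varphi(y)|}{|z-y|^s}\right\}.
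\]
We raise to the power $p$, bound the maximum by the sum and integrate over $z\in\R^N$. On the left we change variables by a similarity, and on the right we apply Proposition \ref{prop:hardy} at $x$ and at $y$. This gives
\[
\frac{|\varphi(x)-\varphi(y)|^p}{|x-y|^{s\,p-N}}\int_{\R^N}\frac{dz}{\big(|z|^s+|z-\e|^s\big)^p}\le\frac{2}{\h}\,[\varphi]^p_{W^{s,p}(\R^N)},
\]
which is the first inequality in \eqref{morreyhardy}. The second one follows from
\[
|z|^s+|z-\e|^s\le3\,|z|^s\quad\mbox{ for }|z|\ge1,\qquad\mbox{ and }\qquad\int_{\R^N\setminus B_1}\frac{dz}{|z|^{s\,p}}=\frac{N\,\omega_N}{s\,p-N}.
\]
By \eqref{elem}, \eqref{nu} and Lemma \ref{lm:moments}, we have $\h\ge c\,\alpha^p/(1-s)$. This proves the lower bound in \eqref{twosided}.
\vskip.2cm\noindent
{\bf Step 2: upper bound}. Let $g(r)=\min\{r,1\}^\beta$ and
\[
\zeta(x)=1-g(|x|)=\big(1-|x|^\beta\big)_+.
\]
For $0<t<1$ we have $0\le g(r)-g(t\,r)\le(1-t^\beta)\,g(r)$, and this difference vanishes for $r\ge1/t$. We apply the equality case of Lemma \ref{lm:polar} to $1-\zeta$. Since $\beta\,p+N-s\,p=\beta$, we obtain
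\begin{equation}
\label{zeta}
\begin{split}
[\zeta]^p_{W^{s,p}(\R^N)}&\le N\,\omega_N\int_0^1(1-t^\beta)^p\left(\int_0^1r^{\beta-1}\,dr+\int_1^\frac1t\frac{dr}{r}\right)d\nu(t)\\
&\le N\,\omega_N\,\beta^{p-1}\int_0^1|\log t|^p\,\big(1+\beta\,|\log t|\big)\,d\nu(t),
\end{split}
\end{equation}
where we used \eqref{elem}. As $\zeta(0)-\zeta(\e)=1$, Lemmas \ref{lm:moments} and \ref{lm:test} give
\[
\m\le[\zeta]^p_{W^{s,p}(\R^N)}\le C\,\frac{\beta^{p-1}}{1-s}.\qedhere
\]
\end{proof}

\section{The punctured ball}
\label{sec:4}

We now localize the proof of Proposition \ref{prop:hardy}, using convexity in place of the triangle inequality. The pointwise inequality involved is a form of the discrete Picone inequality (see \cite{BF, FS}).

\begin{lemma}
\label{lm:annuli}
Let $0<R<\infty$ and let $u$ be Lipschitz on $B_R$, with $u(0)=0$. With the notation of Lemma \ref{lm:polar}, for $0<\varrho\le R$ and $0<t<1$ we have
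\[
(1-t^\beta)^{p-1}\int_{B_\varrho\setminus B_{t\varrho}}\frac{|u|^p}{|x|^{s\,p}}\,dx\le E_R(t).
\]
\end{lemma}
\begin{proof}
For $a,b\ge0$ and $0<\lambda<1$, convexity gives $a^p\le\lambda^{1-p}\,b^p+(1-\lambda)^{1-p}\,|a-b|^p$. With $\lambda=t^\beta$, we get
\[
U(r)^p\le t^{N-s\,p}\,U(t\,r)^p+(1-t^\beta)^{1-p}\,|U(r)-U(t\,r)|^p.
\]
We multiply by $r^{N-1-s\,p}$ and integrate over $(0,\varrho)$. After a change of variable in the middle term,
\[
\int_{B_\varrho}\frac{|u|^p}{|x|^{s\,p}}\,dx\le\int_{B_{t\varrho}}\frac{|u|^p}{|x|^{s\,p}}\,dx+(1-t^\beta)^{1-p}\,E_R(t).
\]
Both integrals are finite by the assumptions on $u$, so we may subtract.
\end{proof}

The next statement is \cite[Theorem 4.2 and formula (8.2)]{BPS}.

\begin{theorem}
\label{thm:ball}
Let
\[
\Lambda_{s,p}=\inf_{u\in C^1(\overline{B_1})}\Big\{[u]^p_{W^{s,p}(B_1)}\,:\,\|u\|_{L^p(B_1)}=1,\ u(0)=0\Big\}.
\]
Then there are $c_1,c_2>0$, depending only on $N$ and $p$, such that
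\begin{equation}
\label{Lambda}
\Lambda_{s,p}\ge c_1\,\frac{(s\,p-N)^{p-1}}{1-s}\ge c_2\,\frac{\h}{s\,p-N}.
\end{equation}
Moreover,
\begin{equation}
\label{theta}
\m\ge\omega_N\,\sup_{T>1}\frac{(T-1)^N}{\big((T-1)^s+T^s\big)^p}\;\Lambda_{s,p}.
\end{equation}
\end{theorem}
\begin{proof}
Let $u$ be admissible for $\Lambda_{s,p}$ and let $0<t<1$. By Lemma \ref{lm:annuli} with $R=1$ and $\varrho=t^k$,
\[
1=\int_{B_1}|u|^p\,dx\le\sum_{k=0}^\infty t^{k\,s\,p}\int_{B_{t^k}\setminus B_{t^{k+1}}}\frac{|u|^p}{|x|^{s\,p}}\,dx\le\frac{E_1(t)}{(1-t^{s\,p})\,(1-t^\beta)^{p-1}}.
\]
Since $s\,p>1$, this and \eqref{elem} give $E_1(t)\ge\beta^{p-1}\,(1-t)^p$. The first inequality in \eqref{Lambda} now follows from Lemmas \ref{lm:polar} and \ref{lm:moments}. The second one holds because $\h\le C\,\alpha^p/(1-s)$, again by \eqref{elem} and Lemma \ref{lm:moments}.

For \eqref{theta} we follow \cite{BPS}. Let $\varphi\in C^\infty_0(\R^N)$, $\delta=|x-y|>0$ and $T>1$. The ball $B=B_{(T-1)\delta}(x)$ is contained in $B_{T\delta}(y)$. By the triangle inequality and the definition of $\Lambda_{s,p}$, rescaled to these two balls,
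\[
\begin{split}
|B|^\frac1p\,|\varphi(x)-\varphi(y)|&\le\|\varphi-\varphi(x)\|_{L^p(B)}+\|\varphi-\varphi(y)\|_{L^p(B_{T\delta}(y))}\\
&\le\big((T-1)^s+T^s\big)\,\delta^s\,\Lambda_{s,p}^{-\frac1p}\,[\varphi]_{W^{s,p}(\R^N)}.
\end{split}
\]
As $|B|=\omega_N\,(T-1)^N\,\delta^N$, this is \eqref{theta}.
\end{proof}

\section{Existence of extremals}
\label{sec:5}

We first note that
\begin{equation}
\label{twopoint}
\m=\inf\Big\{[u]^p_{W^{s,p}(\R^N)}\,:\,u:\R^N\to[0,1]\mbox{ Lipschitz},\ u(0)=0,\ u(\e)=1\Big\}.
\end{equation}
The inequality $\le$ follows from Lemma \ref{lm:test}. Conversely, let $\varphi\in C^\infty_0(\R^N)$ with $\varphi(x)\ne\varphi(y)$, and let $S$ be a similarity with $S(0)=x$ and $S(\e)=y$. Truncating $(\varphi\circ S-\varphi(x))/(\varphi(y)-\varphi(x))$ at the levels $0$ and $1$, we get a competitor $u$ such that
\[
[u]_{W^{s,p}(\R^N)}\le\frac{|x-y|^\alpha}{|\varphi(x)-\varphi(y)|}\,[\varphi]_{W^{s,p}(\R^N)}.
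\]
We obtain \eqref{twopoint} by taking the infimum over $x$, $y$ and $\varphi$.

The fractional case of \cite[Theorem 6.1]{BPS} now follows from the compactness argument of Hynd and Seuffert \cite[Lemma 2.1]{HS}, see also \cite[Lemma 3.1]{Tav}.

\begin{theorem}
\label{thm:existence}
We have
\[
\m=\min_{u\in C(\R^N)}\Big\{[u]^p_{W^{s,p}(\R^N)}\,:\,[u]_{C^{0,\alpha}(\R^N)}=1\Big\},
\]
and there is a minimizer with $0=u(0)\le u\le u(\e)=1$.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:test}, every admissible function satisfies $[u]^p_{W^{s,p}(\R^N)}\ge\m$. Take a minimizing sequence for \eqref{twopoint}. Its H\"older seminorms are bounded, by Lemma \ref{lm:test} and since $\m>0$. By the Arzel\`a--Ascoli Theorem, a subsequence converges locally uniformly to some $u$ with $0=u(0)\le u\le u(\e)=1$. Lemma \ref{lm:test} and Fatou's Lemma give
\[
\m\le\m\,[u]^p_{C^{0,\alpha}(\R^N)}\le[u]^p_{W^{s,p}(\R^N)}\le\m,
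\]
so $u$ is a minimizer.
\end{proof}

\section{Asymptotics for the sharp constant}
\label{sec:6}

\subsection{The case $s\searrow N/p$}
For $p>N$, we set
\[
\gamma_{N,p}=2\,N\,\omega_N\int_{B_1}\frac{\big|\log|w|\big|^p}{|\e-w|^{2\,N}}\,dw.
\]

\begin{theorem}
\label{thm:limit}
For every $1\le N<p<\infty$, we have
\[
\lim_{s\searrow\frac Np}\frac{\m}{(s\,p-N)^{p-1}}=\frac{\gamma_{N,p}}{\big(2\,(p-1)\big)^{p-1}}.
\]
\end{theorem}
\begin{proof}
We have to show that $\beta^{1-p}\,\m$ converges to $2^{1-p}\,\gamma_{N,p}$.
\vskip.2cm\noindent
{\bf Step 1: upper bound}. Fix $N/p<s_0<1$. For $N/p\le s\le s_0$ and $w\in B_1$, we have $|\e-w|^{-N-s\,p}\le2^p\,|\e-w|^{-N-s_0\,p}$. By \eqref{nu} and Lemma \ref{lm:moments} at $s_0$, the constant $\gamma_{N,p}$ is finite and we can use dominated convergence in \eqref{zeta}. Thus
\begin{equation}
\label{zetalimit}
\limsup_{s\searrow\frac Np}\beta^{1-p}\,[\zeta]^p_{W^{s,p}(\R^N)}\le\gamma_{N,p}.
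\end{equation}
Let $\widetilde\zeta=\zeta(\cdot-3\,\e)$ and $v=\zeta-\widetilde\zeta$. At least one of the differences $\zeta(x)-\zeta(y)$ and $\widetilde\zeta(x)-\widetilde\zeta(y)$ vanishes, unless one of the points $x,y$ lies in $B_1$ and the other in $B_1(3\,\e)$. In that case $|x-y|\ge1$. Hence
\[
[v]^p_{W^{s,p}(\R^N)}\le2\,[\zeta]^p_{W^{s,p}(\R^N)}+2\iint_{B_1\times B_1(3\,\e)}\big(\zeta(x)+\widetilde\zeta(y)\big)^p\,dx\,dy\le2\,[\zeta]^p_{W^{s,p}(\R^N)}+C\,\beta^p,
\]
because $\zeta(x)\le\beta\,|\log|x||$ on $B_1$. Since $v(0)-v(3\,\e)=2$, Lemma \ref{lm:test} gives $\m\le2^{-p}\,3^{s\,p-N}\,[v]^p_{W^{s,p}(\R^N)}$. The upper bound now follows from \eqref{zetalimit}.
\vskip.2cm\noindent
{\bf Step 2: lower bound}. Take $s_n\searrow N/p$ along which $\beta^{1-p}\,\m$ tends to its lower limit, and let $\beta_n$ be the corresponding exponents. Choose competitors $u_n$ in \eqref{twopoint} such that
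\[
[u_n]^p_{W^{s_n,p}(\R^N)}\le\left(1+\frac1n\right)\mathfrak{m}_{s_n,p}.
\]
Let $a_n\in[0,1]$ be the average of $u_n$ over $B_2$. By Jensen's inequality and \eqref{twosided},
\[
\int_{B_2}|u_n-a_n|^p\,dx\le\frac{4^{N+p}}{|B_2|}\,[u_n]^p_{W^{s_n,p}(\R^N)}\longrightarrow0.
\]
Along a subsequence, $u_n$ therefore converges in $L^p(B_2)$ to a constant $a\in[0,1]$. Lemmas \ref{lm:polar} and \ref{lm:annuli} with $\varrho=R=1/2$ give
\[
\beta_n^{1-p}\,[u_n]^p_{W^{s_n,p}(B_{1/2})}\ge2\int_{B_1}\left(\frac{1-|w|^{\beta_n}}{\beta_n}\right)^{p-1}\left(\int_{B_{1/2}\setminus B_{|w|/2}}\frac{u_n^p}{|x|^{s_n\,p}}\,dx\right)\frac{dw}{|\e-w|^{N+s_n\,p}}.
\]
For fixed $w\ne0$, the two terms in parentheses converge to $|\log|w||$ and to $a^p\,N\,\omega_N\,|\log|w||$, respectively. By Fatou's Lemma,
\[
\liminf_{n\to\infty}\beta_n^{1-p}\,[u_n]^p_{W^{s_n,p}(B_{1/2})}\ge a^p\,\gamma_{N,p}.
\]
The same argument for $1-u_n(\e+\cdot)$ gives the bound $(1-a)^p\,\gamma_{N,p}$ on $B_{1/2}(\e)$. The two balls are disjoint, so
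\[
\lim_{n\to\infty}\beta_n^{1-p}\,\mathfrak{m}_{s_n,p}\ge\big(a^p+(1-a)^p\big)\,\gamma_{N,p}\ge2^{1-p}\,\gamma_{N,p}.\qedhere
\]
\end{proof}

\begin{remark}
The number $\gamma_{N,p}$ is the constant found by Parini and Ruf \cite{PR} in their study of the fractional Trudinger--Moser inequality for $s\,p=N$. Le and Wei \cite{LW} recently proved that it determines the sharp exponent in that inequality. For $N=1$ and $p=2$ we have $\gamma_{1,2}=2\,\pi^2$, so that $\mathfrak{m}_{s,2}\sim\pi^2\,(2\,s-1)$ as $s\searrow1/2$.
\end{remark}

\subsection{The case $p\nearrow\infty$}
The first inequality in \eqref{morreyhardy} is also precise enough to give \cite[Proposition 8.4]{BPS}, with no compactness argument.

\begin{proposition}
\label{prop:infty}
For every $N\ge1$ and $0<s<1$, we have $\displaystyle\lim_{p\to\infty}(\m)^\frac1p=1$.
\end{proposition}
\begin{proof}
Let $0<\varepsilon<1$. Restricting the integrals in \eqref{defh} and \eqref{morreyhardy} to $B_\varepsilon$, we get
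\[
\m\ge\big(\omega_N\,\varepsilon^N\big)^2\,\frac{(1-\varepsilon^\alpha)^p}{(1+\varepsilon)^{N+s\,p}\,\big(\varepsilon^s+(1+\varepsilon)^s\big)^p}.
\]
We take $p$-th roots, let $p\to\infty$ (so that $\alpha\to s$) and then let $\varepsilon\to0$. This shows that the lower limit is at least $1$.

For the upper limit, take $u(x)=(1-|x|)_+$. We have $|u(x)-u(y)|\le\min\{|x-y|,1\}$, and this difference vanishes unless $x$ or $y$ lies in $B_1$. By Lemma \ref{lm:test},
\[
\m\le[u]^p_{W^{s,p}(\R^N)}\le2\,\omega_N\int_{\R^N}\frac{\min\{|h|,1\}^p}{|h|^{N+s\,p}}\,dh=\frac{2\,N\,\omega_N^2}{p\,s\,(1-s)}.
\]
The $p$-th root of the last quantity tends to $1$.
\end{proof}

\end{document}
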